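\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bbP}{\mathbb P}
\newcommand{\Zl}{\mathbb Z_{(\ell)}}
\newcommand{\QZ}{\mathbb Q_\ell/\mathbb Z_\ell}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Kbar}{\overline K}
\newcommand{\sK}{\mathscr K}
\newcommand{\sKbar}{\overline{\mathscr K}}
\newcommand{\sM}{\mathscr M}
\newcommand{\sT}{\mathscr T}
\newcommand{\sH}{\mathscr H}
\newcommand{\sE}{\mathscr E}
\newcommand{\sP}{\mathscr P}
\newcommand{\sC}{\mathscr C}
\newcommand{\Mot}{\mathbf M}
\DeclareMathOperator{\Spec}{Spec}
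\DeclareMathOperator*{\colim}{colim}

\title{Strict Commutativity of the Intersection Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F.~Ivorra has lifted the intersection product of a smooth variety to an $A_\infty$-algebra structure on M.~Rost's cycle complex for Milnor K-theory. We determine at which primes this algebra can be made strictly commutative. Over any field, once $2$ is inverted, it is functorially the chain algebra of a simplicial commutative ring. In characteristic $2$ this holds over $\Z$. In every other characteristic it fails over $\Z$, even up to $A_\infty$-equivalence, for the blow-up of $\bbP^2\times\bbP^2$ along three lines. By contrast, S.~Bloch's cycle algebra has in general no commutative model at any prime different from the characteristic. The construction rests on a vanishing theorem for the cohomology of the Eilenberg--Mac\,Lane spaces of Milnor K-theory modulo torsion.
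\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Two algebraic cycles which meet properly on a smooth variety $X$ over a field $k$ have an intersection cycle, and it does not depend on their order. The Chow ring extends this commutative product to all cycles, at the price of passing to rational equivalence. M.~Rost's \emph{cycle complex} \cite{Rost}, with components
$$C^i(X,M,n)=\bigoplus_{x\in X^{(i)}}M_{n-i}(\kappa(x)),$$
retains the rational equivalences and the higher relations among them. Here $M$ is a cycle module, and the fundamental example is Milnor K-theory $K^M$. When $M$ has a ring structure, F.~Ivorra \cite{Ivorra} has lifted the intersection product to an $A_\infty$-algebra structure on this complex. We call the result the \emph{intersection algebra} and denote it by $I(X,M)$, or by $I(X)$ if $M=K^M$. Coherent Gysin maps on cycle complexes have since been constructed by F.~D\'eglise, N.~Feld and F.~Jin \cite{DFJ}, and Massey products of cycles are studied by W.~Hu \cite{Hu}.

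Since $I(X)$ computes the cohomology of a sheaf of graded-commutative rings, it is an $E_\infty$-algebra for general reasons \cite{May}. The question we answer is whether intersection theory has a chain model which is \emph{strictly} commutative, as the intersection of cycles is.

For the singular cochains of a space, such a model exists over $\Q$, and Steenrod operations forbid it at every prime. For the algebra $N(X)$ which computes Bloch's higher Chow groups, it exists over $\Q$ \cite{BK,KM}. In characteristic $p$ it also exists after localization at $p$, by a theorem of T.~Bachmann \cite[\S1.1]{Bachmann} (see also \cite{BHop}). Chow groups carry Steenrod operations, so one might expect every other prime to be obstructed for $I(X)$. In fact only the prime $2$ is.

By a \emph{strict model} of $I(-,M)$ we mean a contravariant functor from smooth $k$-schemes to graded simplicial commutative rings, together with a natural equivalence of graded $E_\infty$-algebras between its normalized chains and $I(-,M)$. These chains, with the shuffle product, form a strictly commutative DG algebra. Let $K^M\{\ell\}$ be the $\ell$-primary torsion of $K^M$.

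\begin{theoA}
Let $k$ be any field.
\begin{enumerate}
\item The intersection algebra $I(-)[1/2]$ has a strict model.
\item If $k$ has positive characteristic or contains $\sqrt{-1}$, then $I(-,K^M/K^M\{2\})$ has a strict model. Its ring of connected components is the integral Chow ring.
\item If $k$ has characteristic $2$, then $I(-)$ itself has a strict model.
\end{enumerate}
\end{theoA}

The next theorem shows that the prime $2$ must be excluded in (1), and that Rost's complex cannot be replaced by Bloch's. It concerns a single variety and only its $A_\infty$-structure.

\begin{theoB}
Let $k$ be a field of characteristic $p\geqslant0$.
\begin{enumerate}
\item If $p\neq2$, there is a blow-up $X$ of $\bbP^2\times\bbP^2$ along three disjoint lines such that the $A_\infty$-algebra $I(X)\otimes\Z_{(2)}$ is not quasi-isomorphic to any commutative DG algebra. The same is therefore true of $I(X)$, which in particular is not formal.
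\item For every prime $\ell\neq p$, there is a smooth variety $X$ such that the graded $A_\infty$-algebra $N(X)\otimes\Zl$ is not quasi-isomorphic to any commutative DG algebra graded by weights.
\end{enumerate}
\end{theoB}

An $E_\infty$-algebra differs from a simplicial commutative ring through the homology of the symmetric groups. This homology maps to the higher homotopy groups of the spaces of natural operations on the algebra, and our method is to show that those groups are too small to receive it. Section two turns this idea into rectification criteria. Section three proves the vanishing they require, for Milnor K-theory modulo torsion. It starts from V.~Voevodsky's computation of motivic Eilenberg--Mac\,Lane spaces \cite{VoeEM,HKO} and uses the cyclotomic tower of the prime field. Section four restores the odd torsion as a square-zero extension and assembles the primes. Section five proves Theorem~B. The obstruction at $2$ comes from the relation $\{a,a\}=\{-1,a\}$.

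The step at the characteristic (Proposition~\ref{atp}) is Bachmann's theorem with the grading recorded. Theorem~B\,(2) for odd $\ell$ follows from a formula of D.~Kraines \cite{Kraines}. Modulo $\ell$, passing from $N(X)$ to $I(X)$ amounts to killing the motivic Bott element, and the principle that this makes motivic homotopy theory algebraic appears in \cite{GWX}.

Our strict model is not given by formulas in Rost's four basic maps. We do not know whether the hypothesis on $k$ in Theorem~A\,(2) is needed.

\subsubsection*{Conventions}
Smooth schemes are separated and of finite type. We use $\infty$-categories as in \cite{HTT,HA}. Tensor products of complexes, quotients $D/\ell^r$ and completions $D^\wedge_\ell$ are derived. The homology of a complex is written $\pi_*$, and a complex is \emph{$d$-truncated} if $\pi_j=0$ for $j>d$. The symbols $\sH^j$ and $\tau^{\leqslant j}$ refer to the cohomological numbering. Sheaves on smooth schemes are Nisnevich sheaves. The cup-one product is recalled in the appendix.

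\section{The intersection algebra}

In this section we describe the intersection algebra by sheaf cohomology, and list the facts about motivic complexes used later.

\subsection{Cycle complexes and their products}
Let $M$ be a cycle module with a graded-commutative ring structure, vanishing in negative degrees. Let $\sM_n$ be the sheaf of unramified elements of $M_n$. On a smooth scheme $X$, the complexes $C^*(-,M,n)$ form a flasque Zariski resolution of $\sM_n$ \cite[\S6]{Rost}. They compute its Nisnevich cohomology as well.

We give $C^i(X,M,n)$ \emph{weight} $n$ and \emph{homological degree} $n-i$. The Koszul rule for this degree is the sign rule of \cite{Ivorra}. Then $\bigoplus_n\sM_n[n]$ is a sheaf of commutative DG algebras with zero differential, and we set
$$I(X,M)=\bigoplus_{n\geqslant0}\RG(X,\sM_n)[n].$$
This $E_\infty$-algebra is connective, because $C^i(X,M,n)=0$ for $i>n$. We have $\pi_0I(X)=\CH^*(X)$. The same holds for the quotient of $K^M$ by a torsion ideal, since roots of unity have trivial divisor.

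The products of \cite{Ivorra} are built from Rost's basic maps, and so commute with restriction to open subsets. The following lemma identifies them with ours. Nothing else about their construction is used in this paper.

\begin{lemm}
Suppose that the complexes $C^*(U,M)$, for $U$ open in $X$, carry $A_\infty$-structures $(m_r)$ compatible with weights and with restriction, and that $m_2$ induces the product of $\sM_*$. Then $C^*(X,M)$ is equivalent to $I(X,M)$ as an $A_\infty$-algebra.
\end{lemm}
\begin{proof}
The map $m_r$ lowers the total codimension by $r-2$. For $r\geqslant3$ it therefore vanishes on elements of codimension $0$. Hence $\sM_*\to C^0(-,M)$ is a morphism of presheaves of $A_\infty$-algebras into $C^*(-,M)$. It is a local quasi-isomorphism, and its target satisfies descent.
\end{proof}

\subsection{Motivic complexes}\label{facts}
Let $\sK_n$ be the unramified sheaf of $K^M_n$. The motivic complex $\Z(n)$ has no cohomology above degree $n$, and $\sH^n\Z(n)=\sK_n$ \cite{MVW}. Truncation thus gives a morphism of $E_\infty$-algebras
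$$N(X)=\bigoplus_{n\geqslant0}\RG(X,\Z(n))[2n]\longrightarrow I(X),$$
which is the identity of $\CH^*(X)$ on $\pi_0$. We use the following theorems, where $p$ is the characteristic of the base field.
\begin{enumerate}
\item[\bf F1:] Let $\ell\neq p$, and let $R(n)$ be the derived direct image of the \'etale sheaf $\QZ(n)$ on the Nisnevich site. Then $\Z(n)\otimes\QZ\simeq\tau^{\leqslant n}R(n)$ (Rost, Voevodsky \cite{VoeBK}). In particular $\sH^nR(n)=\sK_n\otimes\QZ$, and the boundary map sends $\sH^{n-1}R(n)$ onto $\sK_n\{\ell\}$.
\item[\bf F2:] If $p>0$, then $K^M$ has no $p$-torsion \cite{Izh}, and $\Z(n)/p\simeq(\sK_n/p)[-n]$ \cite{GL}. Together with Quillen's computation of $K_*(\F_p)$, this gives $H^j(\F_p,\Z_{(p)}(q))=0$ unless $j=q=0$.
\item[\bf F3:] If $E$ is a finite field or a number field, then $K^M_2(E)$ is torsion \cite{Garland}, and $K^M_q(E)$ is killed by $2$ for $q\geqslant3$ \cite{BT}.
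\end{enumerate}

\section{Rectification of $E_\infty$-algebras}

This section is formal. It gives criteria for a presheaf of $E_\infty$-algebras, or a morphism of such presheaves, to come from simplicial commutative rings.

\subsection{Two algebraic theories}\label{theories}
It is convenient to leave out the weight zero part until the end. Thus an \emph{algebra} is a connective non-unital $E_\infty$-algebra $A=\bigoplus_{n\geqslant1}A_n$ in complexes of abelian groups graded by weights.

Let $\sE$ be the $\infty$-category of free algebras on finitely many generators of homological degree $0$. The space of maps from the free algebra on one generator of weight $m$ to the free algebra on generators of weights $n_1,\dots,n_s$ is
\begin{equation}\label{homE}
\Omega^\infty\bigoplus_{\mu}C_*(BS_\mu;\Z),\qquad S_\mu=S_{\mu_1}\times\dots\times S_{\mu_s},
\end{equation}
where $\mu$ ranges over the solutions of $\sum\mu_jn_j=m$. The homotopy category $\sP$ of $\sE$ is therefore the category of augmentation ideals of finitely generated graded polynomial rings.

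Algebras are the same thing as product-preserving functors from $\sE^{\mathrm{op}}$ to spaces \cite[5.5.8.22]{HTT}. The values of the functor attached to $A$ are the finite products of the spaces $\Omega^\infty A_n$. A \emph{strict structure} on $A$ is a factorization of this functor through $\sP^{\mathrm{op}}$. Strict algebras are modelled by non-unital graded simplicial commutative rings, and every presheaf of strict algebras is represented by an actual presheaf of such rings \cite[5.5.9.3, 4.2.4.4]{HTT}.

The forgetful functor from strict algebras to algebras commutes with limits and filtered colimits. It also commutes with localization, with reduction modulo $\ell^r$, and hence with completion. The whole discussion can be repeated over $\Zl$ or $\Q$, with the corresponding coefficients in \eqref{homE}. Over $\Q$ the two theories coincide.

\subsection{Three criteria}
Presheaves are taken on smooth schemes over a fixed field. If $A$ is a presheaf of algebras, a \emph{space of $A$} is a finite product of the presheaves $\Omega^\infty A_n$. For a presheaf of spaces $Y$ and a presheaf of complexes $P$, we write $\RG(Y,P)$ for the complex of maps from $Y$ to $P$.

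\begin{lemm}\label{glue}
If $A^\wedge_\ell$ has a strict structure for every prime $\ell$, then so does $A$.
\end{lemm}
\begin{proof}
The product $\widehat A=\prod_\ell A^\wedge_\ell$ is strict, and so is the morphism $\widehat A\to\widehat A\otimes\Q$. The morphism $A\otimes\Q\to\widehat A\otimes\Q$ is strict because it is rational. The fibre product of these two morphisms is $A$.
\end{proof}

We shall twice use the following remark about an $\ell$-complete complex $D$:
\begin{equation}\label{tf}
\text{if $D/\ell$ is $d$-truncated, then $D$ is $d$-truncated and $\pi_dD$ is torsion-free.}
\end{equation}
Indeed, each $D/\ell^s$ is then $d$-truncated, and hence so is their limit. The $\ell$-torsion of $\pi_dD$ is a quotient of $\pi_{d+1}(D/\ell)=0$, and the other primes act invertibly.

\begin{lemm}\label{objects}
Suppose that $\RG(Y,A_m)/\ell$ is $1$-truncated for all $m,r\geqslant1$ and all spaces $Y$ of $A/\ell^r$. Then $A^\wedge_\ell$ has a strict structure.
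\end{lemm}
\begin{proof}
The tower $(A/\ell^r)_r$ defines a functor $\Phi$ from $\sE^{\mathrm{op}}$ to pro-objects in presheaves of spaces. Let $(Y_r)_r$ be one of its values. The space of maps from $(Y_r)_r$ to $(\Omega^\infty(A_m/\ell^s))_s$ is $\Omega^\infty D$, where
$$D=\lim_s\,\colim_r\,\RG(Y_r,A_m)/\ell^s.$$
This complex is $\ell$-complete, and $D/\ell=\colim_r\RG(Y_r,A_m)/\ell$ is $1$-truncated. By \eqref{tf}, the mapping spaces between values of $\Phi$ are groupoids whose automorphism groups are torsion-free.

The fundamental groups of the spaces \eqref{homE} are finite, so $\Phi$ kills them. A functor to a $(2,1)$-category which kills all automorphisms of $1$-morphisms factors through the homotopy category. Thus $\Phi$ factors through $\sP^{\mathrm{op}}$. It remains to take the limit of each pro-object.
\end{proof}

For a morphism, a weaker bound is enough, and only the spaces of the source occur in it.

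\begin{lemm}\label{morphisms}
Let $\ell$ be odd, and let $A$ and $B$ be presheaves of strict $\Zl$-algebras, with $B$ $\ell$-complete. Suppose that $\RG(Y,B_m)/\ell$ is $4$-truncated for all $m$ and all spaces $Y$ of $A$. Then every morphism of presheaves of algebras $A\to B$ lifts to a strict morphism.
\end{lemm}
\begin{proof}
We use the theories $\sE$ and $\sP$ over $\Zl$, viewed as simplicial categories with the same objects. For objects $x,y$, let $Z(x,y)$ be the space of maps of presheaves $A(x)\to B(y)$. By \eqref{tf}, it is a $4$-truncated infinite loop space with torsion-free $\pi_4$.

The space of morphisms of algebras $A\to B$ is the totalization of
$$[s]\longmapsto\prod_{x_0,\dots,x_s}\Map\big(\sE^{\mathrm{op}}(x_0,x_1)\times\dots\times\sE^{\mathrm{op}}(x_{s-1},x_s),\,Z(x_0,x_s)\big).$$
The space of strict morphisms is given by the same formula with $\sP$ in place of $\sE$.

Let $W$ be a connected component of one of the products of mapping spaces in this formula, and put $Z=Z(x_0,x_s)$. The groups $H_1(S_\mu;\Z)$ and $H_2(S_\mu;\Z)$ are $2$-groups, by Schur's computation of the multiplier and the K\"unneth formula. So \eqref{homE} shows that $W$ is $2$-connected and that $H_3(W;\Z)=\pi_3W$ is finite. Hence
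$$\widetilde H^i(W;\pi_j\Omega Z)=0\qquad\text{for all }i\leqslant j.$$
The space of pointed maps $W\to\Omega Z$ is therefore contractible. This means that $Z\to\Map(W,Z)$ is an inclusion of connected components.

Thus the cosimplicial space for $\sP$ is a union of components of the one for $\sE$ in each degree, and the two agree in degree $0$. The degree $s$ coordinate of a point of the totalization is homotopic to the image of its degree $0$ coordinate under a coface map. It therefore lies in that union of components, and the two totalizations agree.
\end{proof}

\section{Eilenberg--Mac\,Lane spaces of Milnor K-theory}\label{EM}

In this section the base field $k_0$ is $\F_p$, $\Q$ or $\Q(\sqrt{-1})$. We fix a prime $\ell$ invertible in $k_0$, and we assume that $\ell$ is odd if $k_0=\Q$. There is an exact sequence of cycle modules
$$0\to T\to K^M\otimes\Zl\to\Kbar\to0,\qquad T=K^M\{\ell\},$$
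and a corresponding exact sequence of sheaves $\sT_n$, $\sK_n\otimes\Zl$, $\sKbar_n$. We shall check the hypotheses of the two preceding lemmas for the spaces $\Omega^\infty(\sKbar_n[n])$.

\subsection{Admissible complexes}
Let $H$ be the spectrum of motivic cohomology with coefficients in $\F_\ell$. Its modules are Voevodsky's motives with these coefficients \cite{HKO}. For a sheaf of spaces $Y$, put $\Mot(Y)=H\otimes\Sigma^\infty_+Y$. This functor preserves colimits and sends products to tensor products. It inverts the maps which induce isomorphisms on the $\F_\ell$-homology of all stalks.

Let $\sC$ be the smallest class of $H$-modules which is closed under colimits and contains $\Mot(\Spec E)(q)[2q]$ for all finite extensions $E|k_0$ and all $q\geqslant0$. It is closed under tensor products. A connective complex of sheaves $P$ is \emph{admissible} if $\Mot(\Omega^\infty P)\in\sC$.

Admissible complexes are closed under finite sums and filtered colimits. They are also closed under cones, because $\Omega^\infty$ of the cone of $P\to P'$ is the realization of the bar construction $(\Omega^\infty P)^{\bullet}\times\Omega^\infty P'$.

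For a finite extension $E|k_0$, let $P^E$ be the complex $X\mapsto P(X\times_{k_0}E)$. For an infinite algebraic extension, take the colimit over its finite subextensions. The functor $P\mapsto P^E$ commutes with the formation of cohomology sheaves.

\begin{prop}\label{adm}
For every algebraic extension $E|k_0$ and all integers $a\geqslant2q\geqslant0$, the complex $\Zl(q)^E[a]$ is admissible.
\end{prop}
\begin{proof}
Passing to filtered colimits, we may assume that $E$ is finite, and replace $\Zl$ by $\Z[1/c]$, where $c$ is the characteristic exponent. Let $Y$ be the motivic Eilenberg--Mac\,Lane space $\Omega^\infty(\Z[1/c](q)[a])$ over $E$. By \cite[Corollary 3.28]{VoeEM} and \cite[Theorem 3.2]{HKO}, its motive is a direct sum of modules $H(j)[b]$ with $b\geqslant2j\geqslant0$.

The space we have to consider is the Weil restriction $\mathrm R_{E|k_0}Y$. The spectrum $H$ is normed, so there is a norm functor $\mathrm N$ from $H$-modules over $E$ to $H$-modules over $k_0$ \cite[\S4, Proposition 7.6, \S14]{BH}. It preserves sifted colimits and satisfies $\mathrm N\Mot(Y)\simeq\Mot(\mathrm R_{E|k_0}Y)$.

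The module $\Mot(Y)$ is obtained by sifted colimits from finite sums of modules $H(j)[2j]$. Such a finite sum is a retract of $\Mot(Z)$, where $Z$ is a disjoint union of projective spaces over $E$. So it suffices to see that $\Mot(\mathrm R_{E|k_0}Z)\in\sC$. The variety $\mathrm R_{E|k_0}Z$ is smooth and projective, and it has an action of $\mathbb G_m$ with finite \'etale fixed locus. The Bia{\l}ynicki-Birula decomposition of its motive \cite{Brosnan} gives the result.
\end{proof}

\subsection{The cyclotomic tower}
Let $L=k_0(\mu_{\ell^\infty})$. The cyclotomic character identifies $\mathrm{Gal}(L|k_0)$ with an open subgroup of $\Z_\ell^\times$. This subgroup is procyclic by our assumptions on $k_0$ and $\ell$. Choose a topological generator $\gamma$ whose character is an ordinary integer $g>1$. \'Etale descent gives a fibre sequence
\begin{equation}\label{descent}
R(n)\longrightarrow R(n)^L\xrightarrow{\gamma-1}R(n)^L.
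\end{equation}
A basis of $\Z_\ell(1)$ over $L$ identifies $R(j+e)^L$ with $R(j)^L$, and carries $\gamma$ to $g^e\gamma$. The next observation goes back to J.~Tate \cite{Tate}.

\begin{lemm}\label{tate}
Let $e\geqslant1$. Then $g^e\gamma-1$ is bijective on every $\Q$-vector space with a discrete action of $\mathrm{Gal}(L|k_0)$. In particular it is surjective on $\sH^jR(j)^L=\sK_j^L\otimes\QZ$.
\end{lemm}
\begin{proof}
Such a space is a union of finite-dimensional representations on which $\gamma$ has finite order, and $g^{-e}$ is not a root of unity. The sheaf $\sK^L_j\otimes\QZ$ is a quotient of $\sK_j^L\otimes\Q$.
\end{proof}

\begin{prop}\label{Kadm}
For every $n\geqslant1$, the complex $\sKbar_n[n]$ is admissible.
\end{prop}
\begin{proof}
Let $S$ be the cone of the endomorphism $g\gamma-1$ of $\Zl(n-1)^L$. We first show that
\begin{equation}\label{S}
S\simeq\tau^{\leqslant n-1}R(n).
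\end{equation}
By \eqref{descent}, $R(n)$ is the fibre of $g\gamma-1$ on $R(n-1)^L$. By Lemma~\ref{tate} this map is surjective on $\sH^{n-1}$, so taking its fibre commutes with $\tau^{\leqslant n-1}$. By \textbf{F1}, $\tau^{\leqslant n-1}R(n)$ is thus the fibre of $g\gamma-1$ on $\Z(n-1)^L\otimes\QZ$. This fibre is $(S\otimes\QZ)[-1]$. Lemma~\ref{tate} also gives $S\otimes\Q=0$, so that $(S\otimes\QZ)[-1]\simeq S$. This proves \eqref{S}.

Now let $C$ be the cone of the composite
$$S[-1]\simeq\big(\tau^{\leqslant n-1}R(n)\big)[-1]\longrightarrow(\Z(n)\otimes\QZ)[-1]\longrightarrow\Zl(n).$$
Since $2n-1\geqslant2(n-1)$, Proposition~\ref{adm} shows that $S[2n-1]$ is admissible. It also shows that $\Zl(n)[2n]$ is admissible. Hence $C[2n]$ is admissible.

The complex $C$ has no cohomology above degree $n$. By \textbf{F1} we have $\sH^nC=\sKbar_n$. Moreover $C\otimes\QZ$ is the cone of $\tau^{\leqslant n-1}R(n)\to\tau^{\leqslant n}R(n)$, so it is concentrated in degree $n$. As $\sKbar_n$ is torsion-free, the truncation map $C[2n]\to\sKbar_n[n]$ becomes an equivalence after tensoring with $\QZ$.

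The fibre of this map is therefore connected, with uniquely $\ell$-divisible homotopy sheaves. It follows that $\Omega^\infty(C[2n])\to\Omega^\infty(\sKbar_n[n])$ is an $\F_\ell$-homology equivalence on stalks. The two spaces thus have the same motive.
\end{proof}

We do not know whether $\sK_n[n]$ itself is admissible. The following lemma will allow us to do without this.

\begin{lemm}\label{square}
The ideal $T$ has square zero.
\end{lemm}
\begin{proof}
Let $F|k_0$ be finitely generated, and put $F_L=F\otimes_{k_0}L$. Take $x\in T_a(F)$ and $y\in T_b(F)$ with $a,b\geqslant1$, and let $n=a+b$. By \textbf{F1}, $y$ is the boundary of a class $y'\in H^{b-1}(F,\QZ(b))$. Then $xy$ is, up to sign, the boundary of $xy'\in H^{n-1}(F,\QZ(n))$. We show that $xy'=0$.

Over $F_L$, the element $x$ lies in the image of the divisible group
$$H^{a-1}(F_L,\QZ(a))\simeq K^M_{a-1}(F_L)\otimes\QZ.$$
Since $y'$ is torsion, $xy'$ vanishes over $F_L$. By \eqref{descent}, the kernel of restriction to $F_L$ on $H^{n-1}(F,\QZ(n))$ is the cokernel of $g^2\gamma-1$ on $H^{n-2}(F_L,\QZ(n-2))$. This cokernel is zero by Lemma~\ref{tate}.
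\end{proof}

\subsection{The vanishing theorem}
\begin{prop}\label{vanishing}
Let $Y$ be a finite product of spaces $\Omega^\infty(\sKbar_n[n])$ and $\Omega^\infty(\sKbar_n/\ell^r[n])$, with $n,r\geqslant1$. For every $m\geqslant1$:
\begin{enumerate}
\item the complex $\RG(Y,\sKbar_m[m])/\ell$ is $1$-truncated;
\item if $\ell$ is odd, the complex $\RG(Y,\sT_m[m])/\ell$ is $3$-truncated.
\end{enumerate}
\end{prop}
\begin{proof}
Proposition~\ref{Kadm} and closure under cones and sums give $\Mot(Y)\in\sC$.

A cycle module $M$ over $k_0$ defines a motive whose twist by $(m)[2m]$ represents cohomology with coefficients in $\sM_m[m]$ \cite{Deglise}. Let $V$ be the reduction of this twist modulo $\ell$. Then $\RG(Y,\sM_m[m])/\ell$ is the complex of $H$-linear maps from $\Mot(Y)$ to $V$.

Limits of $d$-truncated complexes are $d$-truncated. So it suffices to bound the complex of maps to $V$ from a generator $\Mot(\Spec E)(q)[2q]$ of $\sC$. This complex is
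$$\big(M_{j}(E)/\ell\big)[j],\qquad j=m-q,$$
where the quotient is derived. By \textbf{F3}, the group $\Kbar_j(E)$ is zero for $j\geqslant2$. It is also torsion-free, which gives (1). For odd $\ell$, the group $T_j(E)$ is zero for $j\geqslant3$, which gives (2).
\end{proof}

\section{Construction of the strict model}

We now rectify the completion of the intersection algebra at each prime. Here $I(-,M)$ and $N$ denote the parts of positive weight, viewed as presheaves of algebras on smooth $k_0$-schemes.

\subsection{Away from the characteristic}
Let $k_0$ and $\ell$ be as in section~\ref{EM}.

\begin{prop}\label{away}
The presheaf $I(-,\Kbar)$ has a strict structure. If $\ell$ is odd, then so does $I(-,K^M)^\wedge_\ell$.
\end{prop}
\begin{proof}
Put $A=I(-,\Kbar)$. By Proposition~\ref{vanishing}\,(1) and Lemma~\ref{objects}, $A^\wedge_\ell$ is strict. The other completions of $A$ vanish, so $A$ is strict by Lemma~\ref{glue}.

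Assume now that $\ell$ is odd. Give graded complexes of sheaves the $t$-structure whose connective objects are those with $n$-connective weight $n$ part for all $n$. It is compatible with the tensor product. The map
$$\bigoplus_n(\sK_n\otimes\Zl)[n]\longrightarrow\bigoplus_n\sKbar_n[n]$$
is a surjection of commutative algebras in the heart, and its kernel has square zero by Lemma~\ref{square}. By \cite[Theorem 7.4.1.26]{HA}, it is a square-zero extension of $E_\infty$-algebras. Taking derived sections, we find that $I(-,K^M)\otimes\Zl$ is the fibre product of two morphisms of presheaves of algebras
$$d,d_0:A\longrightarrow A\oplus I(-,T)[1],$$
whose target is the trivial square-zero extension.

The trivial extension of a simplicial commutative ring by a connective module is again a simplicial commutative ring. So this target is strict, and so is its $\ell$-completion $B$. In weight $m$ we have
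$$B_m/\ell=\RG(-,\sKbar_m[m]\oplus\sT_m[m+1])/\ell.$$
By Proposition~\ref{vanishing}, $\RG(Y,B_m)/\ell$ is $4$-truncated for every space $Y$ of $A$. Lemma~\ref{morphisms} therefore lifts $d$ and $d_0$ to strict morphisms $A\to B$. Completing them gives two strict morphisms $A^\wedge_\ell\to B$, and their fibre product is $I(-,K^M)^\wedge_\ell$.
\end{proof}

\subsection{At the characteristic}
Bachmann proves that the sections of a $p$-local normed motivic spectrum over $\F_p$ form a simplicial commutative ring \cite{Bachmann}. We need to keep track of weights, so we derive the required form from his main geometric input.

\begin{prop}\label{atp}
Over $k_0=\F_p$, the presheaves $N\otimes\Z_{(p)}$ and $I(-,K^M)^\wedge_p$ have strict structures.
\end{prop}
\begin{proof}
By \textbf{F2} the second is the $p$-completion of the first, so we treat the first.

Let $H'$ be the normed spectrum of motivic cohomology with coefficients in $\Z_{(p)}$. For a normed $H'$-algebra $V$, let $A(V)$ be the algebra whose weight $n$ part is the connective cover of $\RG(\F_p,V(n)[2n])$. The functor $V\mapsto\Omega^\infty A(V)_n$ is corepresented by the free normed $H'$-algebra $F_n$ on the sphere $S^{-2n,-n}$.

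As a module, $F_n$ is the sum over $r\geqslant0$ of the tensor products of $H'$ with the Thom spectra of $-n$ times the permutation bundle on $B_{\text{\'et}}S_r$ \cite[\S16]{BH}, \cite[\S5]{BEH}. For a finite group $G$, the map $B_{\text{\'et}}G\to\Spec\F_p$ is a $p$-local stable motivic equivalence \cite[Proposition 2.1]{Bachmann}. With the Thom isomorphism, this gives
$$F_n\simeq\bigoplus_{r\geqslant0}H'(-rn)[-2rn].$$
Coproducts of normed $H'$-algebras are tensor products. By the last assertion of \textbf{F2}, the mapping spaces between finite coproducts of the $F_n$ are therefore discrete.

By the Yoneda lemma, $V\mapsto A(V)$ corresponds to a functor from $\sE$ to the full subcategory of these coproducts. This subcategory is an ordinary category, so the functor factors through $\sP$. Thus $A(V)$ is strict, naturally in $V$. Apply this to the normed algebras $V=f_*f^*H'$, for smooth morphisms $f:X\to\Spec\F_p$ \cite[Proposition 7.6]{BH}.
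\end{proof}

\subsection{Proof of Theorem A}
For (1), let $k_0$ be the prime field of $k$, and let $M=K^M[1/2]$. For (2), let $k_0\subset k$ be $\F_p$ or $\Q(\sqrt{-1})$, and let $M=K^M/K^M\{2\}$. Consider the completions of $I(-,M)$ on smooth $k_0$-schemes.
\begin{itemize}
\item At an odd prime, the completion is that of $I(-,K^M)$. It is strict by Proposition~\ref{away} or Proposition~\ref{atp}.
\item At $2$, in case (1), the completion is zero.
\item At $2$, in case (2) and characteristic different from $2$, the completion is that of $I(-,\Kbar)$ for $\ell=2$. It is strict by Proposition~\ref{away}.
\item At $2$, in case (2) and characteristic $2$, we have $M=K^M$ by \textbf{F2}. The completion is strict by Proposition~\ref{atp}.
\end{itemize}
By Lemma~\ref{glue}, $I(-,M)$ is strict on smooth $k_0$-schemes.

Since $k_0$ is perfect, a smooth $k$-scheme $X$ is a cofiltered limit of smooth $k_0$-schemes. By continuity of cohomology, $I(X,M)$ is the filtered colimit of the algebras $I(X',M)$ over all morphisms from $X$ to smooth $k_0$-schemes $X'$. Forming this colimit in strict algebras gives a strict structure over $k$, functorial in $X$.

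By \S\ref{theories}, it is represented by a presheaf of non-unital graded simplicial commutative rings. For connected $X$ we adjoin $\Z[1/2]$, respectively $\Z$, in weight zero. For general $X$ we take the product over its components. This proves (1) and (2). Assertion (3) is the case of characteristic $2$ in (2).\qed

\section{Obstructions to commutativity}

We now prove Theorem~B. A commutative model would provide a second reason for two divisors to commute, besides the cup-one product. Comparing the two gives derivations of the Chow ring, and on a suitable fourfold such derivations cannot exist.

\subsection{Derivations attached to a commutative model}
In this subsection and the next, all groups are localized at $2$, and $k^\times$ is written additively. Let $X$ be a smooth projective variety whose Chow motive is a sum of Tate motives. Then
$$\pi_1I(X)=k^\times\otimes\CH^*(X),$$
where $k^\times\otimes\CH^n(X)$ has weight $n+1$.

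\begin{lemm}\label{derivation}
Suppose that $I(X)$ or $N(X)$ is quasi-isomorphic, as an $A_\infty$-algebra, to a commutative DG algebra. Then there are derivations
$$P_g:\CH^*(X)\longrightarrow k^\times\otimes\CH^*(X),\qquad g\in\CH^1(X),$$
which preserve codimension, depend linearly on $g$, and satisfy $P_g(g)=\{-1\}\otimes g$.
\end{lemm}
\begin{proof}
Let $B$ be the commutative DG algebra, and let $C$ be the cochain model of $I(X)$ described in the appendix. Choose a surjective quasi-isomorphism $R\to B$ from a cofibrant associative DG algebra, and let $J$ be its kernel. The hypothesis gives a morphism of DG algebras $\varphi:R\to C$ which is an isomorphism on $\pi_0$.

Lift a basis of $\CH^1(X)$ to cycles of degree $0$ in $R$. Let $g$ be one of these cycles. Since $B$ is commutative, $x\mapsto xg-gx$ is a closed derivation $R\to J$. The complex of derivations $R\to J$ is acyclic, because $R$ is cofibrant and $J$ is acyclic. So this derivation is the boundary of a derivation $h'_g:R\to J$ of degree $1$. Extend $g\mapsto h'_g$ linearly.

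Let $h$ be the cup-one homotopy of the appendix. Then
$$h_{\varphi(g)}\circ\varphi-\varphi\circ h'_g:R\longrightarrow C$$
is a closed derivation of degree $1$. It induces a derivation $\CH^*(X)\to\pi_1C$. Let $P_g$ be the component of it which raises the weight by one. This component is again a derivation.

The element $h'_g(g)$ is a cycle of $J$, hence a boundary. So $P_g(g)$ is the class of $h_{\varphi(g)}(\varphi(g))$, which is $\{-1\}\otimes g$ by \eqref{cupone}.
\end{proof}

\subsection{A blow-up of three lines}\label{fourfold}
Let $Y=\bbP^2\times\bbP^2$, with hyperplane classes $a$ and $b$. Choose a line $\lambda\subset\bbP^2$ and a rational point $o\notin\lambda$. The three lines
$$L_1=\lambda\times\{o\},\qquad L_2=\{o\}\times\lambda,\qquad L_3=\{(x,x):x\in\lambda\}$$
are disjoint. Their degrees against $(a,b)$ are $(1,0)$, $(0,1)$ and $(1,1)$.

Let $f:X\to Y$ be the blow-up along these lines, with exceptional classes $e_1,e_2,e_3$. The motive of $X$ is a sum of Tate motives. Since the centres have codimension three, we have
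$$e_ie_j=0\quad(i\neq j),\qquad f_*(e_i^2)=0,\qquad f_*(e_i^3)=[L_i].$$

\begin{prop}\label{noder}
If derivations as in Lemma~\ref{derivation} exist on $X$, then $k$ has characteristic $2$.
\end{prop}
\begin{proof}
Put $u_1=b$, $u_2=a$ and $u_3=a-b$. The class $u_i$ restricts to zero on $L_i$, so $u_ie_i=0$. Apply $P_g$ to this relation and multiply by $e_i$. We obtain
$$P_g(u_i)\,e_i^2=0.$$
Write $P_g(u_i)=f^*D+\sum_j\alpha_j\otimes e_j$, with $D\in k^\times\otimes\CH^1(Y)$ and $\alpha_j\in k^\times$. Pushing the last relation forward to $Y$ gives $\alpha_i\otimes[L_i]=0$. The class $[L_i]$ is primitive, so $\alpha_i=0$. Multiplying the relation by $e_i$ and pushing forward now gives $D\cdot[L_i]=0$.

For $g,x\in\CH^1(Y)$, set $Q(g,x)=f_*P_g(x)\in k^\times\otimes\CH^1(Y)$. This map is bilinear, and we have shown that
$$Q(g,u_i)\cdot[L_i]=0,\qquad Q(g,g)=\{-1\}\otimes g.$$
The second expression is additive in $g$, so $Q(a,b)=-Q(b,a)$.

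Now $Q(a,b)$ has degree zero on $L_1$, and $Q(b,a)$ has degree zero on $L_2$. These two lines form a basis of $\CH_1(Y)$, so $Q(a,b)=0$. Finally,
$$0=Q(a,a-b)\cdot[L_3]=Q(a,a)\cdot[L_3]=\{-1\}.$$
Localization at $2$ is injective on the $2$-torsion of $k^\times$, so $-1=1$ in $k$.
\end{proof}

Lemma~\ref{derivation} and Proposition~\ref{noder} prove Theorem~B\,(1), and also Theorem~B\,(2) for $\ell=2$.

\subsection{Higher Chow groups at odd primes}
Let $\ell\neq p$ be odd, and let $X=(\mathbb A^2\smallsetminus\{0\})/\mu_\ell$. Let $x\in H^1(X,\Z/\ell(1))$ be the class of the $\mu_\ell$-torsor. It has weight $1$ and homological degree $1$ in $N(X)/\ell$.

Suppose that $N(X)\otimes\Zl$ has a commutative model $B$. Then $N(X)/\ell$ has the commutative model $B[\varepsilon]$, where $\varepsilon$ is an exterior variable with $d\varepsilon=\ell$. A cycle representing $x$ has odd degree, so its square is zero, as $2$ is invertible. Hence the restricted Massey power $\langle x\rangle^\ell$ contains zero: all the higher terms of its defining system may be taken to be zero.

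By naturality, the same holds for the image $\bar x$ of $x$ in the \'etale cochain algebra of $X_{\bar k}$ with coefficients in $\F_\ell$. There Kraines's formula \cite[Theorem 14]{Kraines} says that $\langle\bar x\rangle^\ell$ is the single class $-\beta\bar x$, where $\beta$ is the Bockstein. But $\beta\bar x\neq0$. Indeed, $\mathbb A^2\smallsetminus\{0\}$ has the cohomology of a $3$-sphere, so $H^2(\Z/\ell,\F_\ell)$ injects into $H^2(X_{\bar k},\F_\ell)$. This contradiction completes the proof of Theorem~B.\qed

\subsection*{Applications}
The homotopy ring of a simplicial commutative ring has natural divided powers in positive even degrees \cite{Cartan}. So for every smooth scheme $X$ over any field, and whenever $n-i$ is positive and even, Theorem~A provides operations
$$\gamma_r:H^i(X,\sK_n)[1/2]\longrightarrow H^{ri}(X,\sK_{rn})[1/2],\qquad r!\,\gamma_r(x)=x^r.$$
They commute with all pullbacks and satisfy the identities of divided powers. In characteristic $2$ they exist over $\Z$. Divided powers on the Milnor K-groups of fields were known before; see \cite{Vial}.

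\appendix
\section{The cup-one product}

The Godement resolution of $\bigoplus_n\sK_n$ on $X$ gives a cosimplicial graded-commutative ring. Its normalized complex $C$, with the Alexander--Whitney product, is a DG algebra representing $I(X)$. An element of cosimplicial degree $i$ and weight $n$ has homological degree $n-i$, and all signs follow the Koszul rule for this degree.

The complex $C$ carries Steenrod's bilinear cup-one product (see \cite{MS}). For a cycle $g$ of degree $0$, put $h_g(x)=x\cup_1g$. We normalize the signs so that
$$dh_g(x)+h_g(dx)=xg-gx,\qquad h_g(xy)=h_g(x)\,y+(-1)^{|x|}x\,h_g(y).$$
The second identity is Hirsch's formula.

The element $h_g(g)$ is a cycle. Its class depends only on the class of $g$, and it is natural for morphisms of $E_\infty$-algebras. It can therefore be computed on \v Cech cochains.

If $g$ is the class of a line bundle with transition functions $g_{\alpha\beta}$, then $g\cup_1g$ is, up to sign, the $1$-cocycle $\{g_{\alpha\beta},g_{\alpha\beta}\}=\{-1,g_{\alpha\beta}\}$. This cocycle is killed by $2$, so the sign does not matter, and
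\begin{equation}\label{cupone}
[h_g(g)]=\{-1\}\cdot g\quad\text{in }H^1(X,\sK_2).
\end{equation}

\end{document}
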